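\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Secretary Problems: The Exact Power of $k$ Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent numbers $X_1,\dots,X_n$ arrive one at a time, and we wish to stop at the largest. Their distributions are unknown and may all differ, but we are given $k$ samples from each. For $k=1$ and random arrival order, Nuti and Vondr\'ak obtained a success probability of $0.5009$ and conjectured that the optimum is $\simeq0.5024$. Li recently confirmed this for comparison-based algorithms, with a computer-assisted proof.

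We determine the optimal guarantee for every $k\ge1$, among all algorithms. In random order it is an explicit constant $\gamma_k$, the limiting value for identical distributions. These constants increase from $\gamma_1\simeq0.5024$ to the full-information value $\simeq0.5801$, and $\gamma_k$ is within $0.42/k$ of that value. In adversarial order the optimal guarantee is $(k/(k+1))^{k+1}$. None of the proofs needs a computer.
\end{abstract}

\section{Introduction}

How much the probability $1/e$ of the classical secretary problem can be improved depends on what we know in advance. Suppose that the numbers are drawn from independent distributions. If the distributions are known, the best guarantee is $\simeq0.5801$ in random order, by work of Gilbert and Mosteller \cite{GM} and Nuti \cite{Nuti}. In adversarial order it is $1/e$ \cite{EHLM}. Nuti and Vondr\'ak \cite{NV} showed that both constants drop when each distribution is known only through one sample. Our subject is the whole range between these two extremes.

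\begin{itemize}
\item \emph{The $k$-sample secretary problem.} We receive $k$ independent samples from each of $n$ unknown distributions $\cD_1,\dots,\cD_n$. Independent candidates $X_i\sim\cD_i$ then arrive with their indices, in uniformly random (or adversarial) order. Each must be accepted or rejected on arrival. We succeed if we accept a largest candidate.
\end{itemize}

Our algorithms work in a harder game, whose case $k=1$ was introduced by Correa, Cristi, Epstein and Soto \cite{CCES}. A version with $k+1$ draws also appears in \cite{CD}.

\begin{itemize}
\item \emph{The $(k+1)$-sided Game of Googol.} An adversary writes distinct numbers on the faces of $n$ dice, each with $k+1$ faces. Independently on each die, one uniformly random face is hidden; this is its candidate. The other $k$ faces are its samples, which we see at the start. The candidates are uncovered in uniformly random (or adversarial) order, and we must stop at the largest.
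\end{itemize}

To pass from the first problem to the second, break ties by independent random keys and condition on the unordered set of $k+1$ draws from each $\cD_i$. A comparison-based algorithm for the game thus keeps its guarantee in the secretary problem. Our negative results use integer-valued distributions. There the keys can be added to the values, so these results apply to the game as well.

For $k=1$ in random order, the guarantee $0.4529$ of \cite{CCES} was raised to $0.5009$ in \cite{NV}, where it was conjectured that the upper bound $\simeq0.5024$ is the truth. Li \cite{Li} has recently proved that this is the optimal constant for comparison-based algorithms. His proof is for two-sided cards, and it uses interval arithmetic for finitely many cases. For $k=1$ in adversarial order the answer is $1/4$ \cite{NV}. Yoshinaga and Kawase \cite{YK} studied the related last success problem. They showed that a constant number of samples gives $1/e-\epsilon$, and that no finite number gives $1/e$. We are not aware of an exact answer, in either order, for any $k\ge2$.

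\subsection{Our contributions}

Throughout, we write $d=k+1$, $q=1/d$, $p=k/d$ and $x_+=\max(x,0)$. Define
\[
F_j(z)=\sum_{s\ge1}\binom{j+s}{s}\frac{z^s}{s},
\qquad
\gamma_k=\sum_{j\ge0}p^j\int_0^q\bigl(1-F_j(z)\bigr)_+\,dz .
\]
For example, $\gamma_1\simeq0.5024$, $\gamma_2\simeq0.533$ and $\gamma_3\simeq0.546$. The number $\gamma_k$ is the limiting value of the problem of Campbell and Samuels \cite{CS}, in which a random fraction $p$ of the input can only be observed (see also \cite{CCFOT,DLPV}).

\begin{theorem}\label{thm:RO}
Let $k\ge1$. There is a comparison-based algorithm that succeeds with probability greater than $\gamma_k$ on every instance of the random order $(k+1)$-sided Game of Googol, and so on every instance of the random order $k$-sample secretary problem.

For every $\epsilon>0$ and all large $n$, every algorithm, comparison-based or not, succeeds with probability at most $\gamma_k+\epsilon$ on some instance with $\cD_1=\dots=\cD_n$.
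\end{theorem}

The substance of the theorem is its first part. We build on the block-rank algorithm of \cite{NV}, which gives each candidate a deadline according to the number of samples above it. Li \cite{Li} found numerically that this algorithm falls just short of $\gamma_1$. His remedy is to tighten the deadline of a candidate that is smaller than its own sample. He also deals with the resulting failure of monotonicity, and organizes his analysis by the positions at which cards are completed. Our proof has these three features too.

The new ingredient is a system of random weights on the samples. With the right correction for a candidate's own die, the weights give the largest candidate exactly the expected deadline that it has for identical distributions, whatever the dice are. The remaining errors can then be paid for one face at a time, uniformly in $k$.

The second part joins the known analysis of identical distributions to a standard Ramsey argument \cite{MSM,CDFS}; see \cite{GST} for the optimality of comparison-based algorithms in ordinal problems generally. We include the proof for completeness.

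Theorem \ref{thm:RO} tells us how quickly samples replace knowledge of the distributions. Let $\gamma_\infty\simeq0.5801$ be the Gilbert--Mosteller constant.

\begin{theorem}\label{thm:many}
For every $k\ge1$ we have $\gamma_\infty-(1-\gamma_\infty)/k\le\gamma_k\le\gamma_\infty$. Hence $\lceil0.42/\epsilon\rceil$ samples per distribution suffice for a success probability of $\gamma_\infty-\epsilon$.
\end{theorem}

We also settle the adversarial order problem.

\begin{theorem}\label{thm:AO}
Let $k\ge1$. In adversarial order, accepting the first candidate above the $k$th largest sample succeeds with probability at least $(k/(k+1))^{k+1}$, in the game and in the secretary problem. No algorithm guarantees a larger constant for all $n$, even if the order is fixed and known.
\end{theorem}

The same constant occurs in the independent sampling model of \cite{CCFOT} with sampling probability $p$. Our negative result extends the construction of \cite{NV}. All our optimal constants concern the worst case over $n$; we do not determine the optimal value for a fixed $n$.

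\subsection{Organization}

Section 2 treats random order and proves Theorem \ref{thm:RO}. Section 3 proves Theorem \ref{thm:many}. Section 4 treats adversarial order and proves Theorem \ref{thm:AO}.

\section{The random order variant}

A candidate is a \emph{record} if it exceeds all earlier candidates. The last record is the maximum. The record just before it, if there is one, is the \emph{runner-up}.

\paragraph{Negative result.}
We first reduce to comparisons. Fix $n$ and an algorithm, and suppose that all values are distinct positive integers. After $t$ arrivals, the algorithm has seen a set of $kn+t$ integers together with one of finitely many \emph{patterns}. A pattern lists the indices that have arrived, in order, and the relative order of the labelled observations.

Color each $(kn+t)$-set by the algorithm's conditional stopping probabilities on all patterns, rounded down to multiples of $\epsilon/n$. Ramsey's theorem, applied for $t=1,\dots,n$ in turn, gives an infinite set on which each of these colorings is constant. Let every $\cD_i$ be uniform on a finite subset of it, so large that the $dn$ draws are distinct with probability at least $1-\epsilon$. Up to an error of $2\epsilon$, the algorithm now behaves like a comparison-based algorithm facing $dn$ values in uniformly random relative order.

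We bound such an algorithm by the usual one-step look-ahead argument (compare \cite{Bruss,Ferguson}). We may assume that it stops only at records. Let $A_t$ and $B_t$ indicate that the $t$th candidate is the maximum and the runner-up, respectively. If the $t$th candidate is a record, then $A_t=\sum_{t'\ge t}(A_{t'}-B_{t'})$. Writing $\tau$ for the stopping time and $\cF_t$ for the information at time $t$, we obtain
\begin{equation}\label{eq:look}
\Pr[\text{success}]=\sum_t\E\bigl[\one\{\tau\le t\}(A_t-B_t)\bigr]
\le\sum_t\E\bigl(\E[A_t-B_t\mid\cF_t]\bigr)_+ .
\end{equation}

The probability that the $t$th candidate is a record, with exactly $j$ samples and $s$ later candidates above it, is
\[
P_{t,j,s}=\binom{j+s}{s}\frac{(kn)_j\,(n-t)_s}{(dn)_{j+s+1}},
\]
where $(x)_m$ is the falling factorial. For a record, the conditional law of $s$ given $\cF_t$ depends only on $t$ and $j$. Given $s\ge1$, it is the runner-up with probability $1/s$. So the right side of \eqref{eq:look} equals
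\[
\sum_{t,j}\Bigl(P_{t,j,0}-\sum_{s\ge1}\frac{P_{t,j,s}}s\Bigr)_+ .
\]
The terms with $j\ge j_0$ contribute at most the probability that the top $j_0$ values are samples, which is at most $p^{j_0}$. Discarding the terms with $s>s_0$ can only increase the sum. For fixed $j$ and $s$ we have, uniformly in $t$,
\[
nP_{t,j,s}=qp^j\binom{j+s}{s}\bigl(q(1-t/n)\bigr)^s+o(1).
\]
Letting $n$, then $s_0$, then $j_0$ tend to infinity gives the upper bound $\gamma_k$.

\paragraph{Positive result.}
Let $z_j\in(0,1)$ be the root of $F_j(z)=1$, and put $c_j=\min(1,dz_j)$. These are the optimal deadlines for identical distributions.

For $0\le r\le k$, let $H_r$ be a geometric random variable with $\Pr[H_r\ge h]=(r/d)^h$ for $h\ge1$; in particular $H_0=0$. We write $G$ for $H_k$. Inside an expectation, these symbols denote fresh independent copies. Put
\[
b(j,r)=\E\,c_{j+H_r}.
\]

\paragraph{The weighted block-rank algorithm.}
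On each die, give the $r$th largest sample the weight $1+H_{r-1}$, using independent copies throughout. Draw $n$ independent uniform times in $[0,1]$ and assign them to the arrivals in decreasing order. Thus time runs from $1$ down to $0$, as in \cite{NV}.

For a candidate $X$, let $j$ be the total weight of all samples above $X$, and let $r$ be the number of samples above $X$ on its own die. The \emph{deadline} of $X$ is $b(j,r)$. Call $X$ \emph{special} if it is a record and its time is at most its deadline. Accept the first special candidate.

\medskip
To see where the weights come from, imagine reading all faces from the largest down. For identical distributions and large $n$, each face is a candidate with probability $q$, so the number of samples before the next candidate is distributed as $G$. In general, a face that follows $r$ samples of its own die is a candidate with the larger probability $1/(d-r)$. Such a face behaves like a block of $1+H_r$ ordinary faces. Precisely,
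\begin{equation}\label{eq:block}
G\ \text{ has the same law as }\
\begin{cases}H_r&\text{with probability }1/(d-r),\\ H_r+1+G&\text{otherwise,}\end{cases}
\end{equation}
where the choice and the variables on the right are independent. Indeed, $G$ counts the rolls of a fair $d$-sided die before the first $1$. Let $H_r$ be the length of the initial run of rolls in $\{2,\dots,r+1\}$. The next roll is uniform on the remaining $d-r$ outcomes.

We need some facts about the deadlines. The first two estimates in the following proof also appear in \cite{Li}.

\begin{lemma}\label{lem:c}
The sequence $c_j$ is nonincreasing, and $c_j\le0.81\,d/(j+1)$. The differences $c_j-c_{j+1}$ are nonincreasing for $j\ge k$, and for all $j\ge0$ if $k=1$.
\end{lemma}

\begin{proof}
Since $F_j$ increases with $j$, the roots $z_j$ decrease. We have $\binom{j+s}{s}\ge(j+1)^s/s!$ and $0.81+0.81^2/4+0.81^3/18>1$, so $z_j<0.81/(j+1)$.

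Next, $\binom{j+1+s}{s}=(1+\frac{s}{j+1})\binom{j+s}{s}\le(\frac{j+2}{j+1})^s\binom{j+s}{s}$. Hence $F_{j+1}(\frac{j+1}{j+2}z_j)\le1$, which gives
\begin{equation}\label{eq:zdiff}
z_j-z_{j+1}\le z_j/(j+2).
\end{equation}
Now let $j\ge2$ and $z=z_{j-1}$. Bernoulli's inequality gives $(1+\frac sj)(1-\frac1{j+3})^s\ge1+\frac{s(3-s)}{j(j+3)}$, and so
\[
F_j\Bigl(\frac{j+2}{j+3}z\Bigr)\ge1+\frac{3\bigl((1-z)^{-j}-1\bigr)-jz(1-z)^{-j-1}}{j(j+3)} .
\]
The numerator is nonnegative. Indeed, $jz\le0.81$ and $z\le0.405$, so
\[
3(1-z)\bigl(1-(1-z)^j\bigr)\ge3(1-z)\,jz\,(1-jz/2)\ge3\cdot0.595^2\,jz\ge jz .
\]
Thus $z_j\le\frac{j+2}{j+3}z_{j-1}$. Together with \eqref{eq:zdiff}, this gives $z_{j-1}-z_j\ge z_j/(j+2)\ge z_j-z_{j+1}$. For $j\ge k$ we have $c_j=dz_j$, so the claim about these $j$ follows.

Finally, let $k=1$. Then $c_0=1$, since $z_0=1-1/e$. The first three terms of $F_1(3/8)$ sum to $33/32$, so $c_1\le3/4$. By \eqref{eq:zdiff}, $c_1-c_2\le c_1/3\le1/4\le c_0-c_1$.
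\end{proof}

In particular, $b(j,r)$ is nonincreasing in both $j$ and $r$.

Let $X^1>\dots>X^n$ be the candidates. Let $(j_i,r_i)$ be the parameters of $X^i$, and let $b_i=b(j_i,r_i)$. Note that $j_i\ge r_i$. Define
\[
R_0(c)=c,\qquad R_s(c)=-\frac{c^{s+1}}{s(s+1)}\quad(s\ge1).
\]
For decreasing deadlines, the success probability is $\sum_sR_s(b_{s+1})$, as in \cite{NV}. Our deadlines need not decrease, and this introduces an error term.

\begin{lemma}\label{lem:win}
Given the hidden faces and the weights, the algorithm succeeds with probability at least $\sum_{s=0}^{n-1}R_s(b_{s+1})-\sum_{s=1}^{n-1}L_s$, where
\[
L_s=\int_{b_{s+1}}^1\frac{y^s}{s}\sum_{i=s+2}^n\int_y^1x^{i-s-2}\,\one\{x\le b_i\}\,dx\,dy .
\]
\end{lemma}

\begin{proof}
The times $t_i$ of the $X^i$ are independent and uniform. We succeed if $X^1$ is special, which has probability $b_1$, and no other candidate is special. If another candidate is special, then either the runner-up is special, or the runner-up is not special and a smaller candidate is.

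The runner-up is $X^{s+1}$ exactly when $t_2,\dots,t_s<t_1<t_{s+1}$. This happens with $t_{s+1}\in dy$ with probability $(y^s/s)\,dy$. Integrating over $y\le b_{s+1}$ gives $-R_s(b_{s+1})$. Given this event and $y$, a candidate $X^i$ with $i\ge s+2$ is special with probability $\int_y^1x^{i-s-2}\one\{x\le b_i\}\,dx$. A union bound completes the proof.
\end{proof}

Put $\bar R_s(j,r)=\E R_s(c_{j+H_r})$. Since $R_s$ is concave, the gap
\[
\Gamma_s(j,r)=R_s(b(j,r))-\bar R_s(j,r)
\]
is nonnegative. We will show that the terms $\bar R_s$ already add up to more than $\gamma_k$, and that the gaps pay for the errors $L_s$.

Both arguments use the \emph{scan}. It goes through the $dn$ faces in decreasing order, and reveals whether each is a candidate and, if it is not, its weight. A die is \emph{open} until its candidate has been scanned. Suppose that the next face belongs to an open die with $r$ scanned faces. Given the past, it is a candidate with probability $1/(d-r)$, and otherwise it is a sample with a fresh weight $1+H_r$.

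\begin{lemma}\label{lem:main}
For every instance, $\E\sum_{s=0}^{n-1}\bar R_s(j_{s+1},r_{s+1})>\gamma_k$.
\end{lemma}

\begin{proof}
Let $G_0,G_1,\dots$ be independent copies of $G$, and define
\[
V(s,j)=\E\sum_{m\ge0}R_{s+m}\bigl(c_{j+G_0+\dots+G_m}\bigr).
\]
The series converges absolutely, and $V(s,j)<0$ for $s\ge1$. Since $qc_j=\min(q,z_j)$,
\[
V(0,0)=\sum_{j,s\ge0}\binom{j+s}{s}q^{s+1}p^jR_s(c_j)=\sum_{j\ge0}p^j\int_0^{qc_j}(1-F_j(z))\,dz=\gamma_k .
\]
We have $V(s,j)=\E[R_s(c_{j+G})+V(s+1,j+G)]$. So \eqref{eq:block} gives, with $u=d-r$,
\begin{equation}\label{eq:V}
V(s,j)=\frac1u\Bigl(\bar R_s(j,r)+\E V(s+1,j+H_r)\Bigr)+\Bigl(1-\frac1u\Bigr)\E V(s,j+1+H_r).
\end{equation}

When the scan has met $S$ candidates and samples of total weight $W$, let
\[
\Phi=\sum_{s<S}\bar R_s(j_{s+1},r_{s+1})+V(S,W).
\]
Initially $\Phi=\gamma_k$. At the end, $\Phi$ is strictly less than the sum in the lemma. It therefore suffices to show that $\E\Phi$ never decreases. We do not condition on the whole past here: the loss when a die is open will be balanced by a gain when it is not.

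Consider the next face. Suppose that $r$ faces of its die have been scanned, and put $u=d-r$. Condition on the hidden faces and weights of all other dice, and let $s$ be the number of their candidates scanned so far. If $r=0$, the expected change in $\Phi$ is zero by \eqref{eq:V}.

Let $r\ge1$. Condition also on the weights of the $r-1$ largest samples of the present die. Let $a$ be their sum plus the weight scanned on the other dice. Let $j$ be $a$ plus the weight of the $r$th largest sample of the present die. Thus $j$ is distributed as $a+1+H_{r-1}$, it is independent of which face of this die is hidden, and $j\ge r$. Write $\Delta(i)=V(s+1,i+1)-V(s+1,i)$. There are two possibilities.

With probability $u/d$ the die is open, and $(S,W)=(s,j)$. If the new face is a candidate, $\Phi$ collects $\bar R_s(j,r)$ and the state becomes $(s+1,j)$. Otherwise the state becomes $(s,j+1+H_r)$. By \eqref{eq:V}, the expected change is
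\[
-\frac1u\,\E\bigl[V(s+1,j+H_r)-V(s+1,j)\bigr]
=-\frac1u\,\E\sum_{h\ge0}\Bigl(\frac rd\Bigr)^{h+1}\Delta(j+h)
=-\frac r{u^2}\,\E\Delta(j+H_r).
\]

With probability $r/d$ the die is not open. Then the new face is its $r$th sample, and the state moves from $(s+1,a)$ to $(s+1,j)$. The expected change is
\[
\sum_{h\ge0}\Bigl(\frac{r-1}d\Bigr)^h\Delta(a+h)=\frac d{u+1}\,\E\Delta(j-1).
\]

Combining the two, it is enough to prove for each fixed $j\ge r$ that
\begin{equation}\label{eq:step}
\frac1u\,\E\Delta(j+H_r)\le\frac d{u+1}\,\Delta(j-1).
\end{equation}
For $m\ge1$ the function $R_m$ is decreasing and concave. By Lemma \ref{lem:c}, $\Delta$ is therefore nonnegative, and it is nonincreasing on $i\ge k$ (on $i\ge0$ if $k=1$). Moreover,
\[
V(s+1,i)=q\bigl(R_{s+1}(c_i)+V(s+2,i)\bigr)+pV(s+1,i+1),
\]
and the first term on the right is nondecreasing in $i$. Hence $\Delta(i)\ge p\Delta(i+1)$ for all $i$.

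If $u\ge2$, the last inequality gives
\[
\frac1u\,\E\Delta(j+H_r)\le\frac{\Delta(j-1)}d\sum_{h\ge0}\Bigl(\frac rd\Bigr)^hp^{-h-1}=\frac{\Delta(j-1)}{u-1}.
\]
This implies \eqref{eq:step}, since $u+1\le d$. If $u=1$, then $j\ge k$, and the left side of \eqref{eq:step} is at most $\Delta(j)$. For $k\ge2$ we have $\Delta(j)\le\frac dk\Delta(j-1)\le\frac d2\Delta(j-1)$. For $k=1$ we have $\Delta(j)\le\Delta(j-1)=\frac d2\Delta(j-1)$.
\end{proof}

\begin{lemma}\label{lem:error}
For $1\le s\le n-1$, we have $\E L_s\le\E\,\Gamma_s(j_{s+1},r_{s+1})$.
\end{lemma}

\begin{proof}
Condition on the scan up to and including $X^{s+1}$. Write $j,r,b$ for $j_{s+1},r_{s+1},b_{s+1}$, and put $u=d-r$. Let $Z=c_{j+H_r}$, so that $\E Z=b$.

Call a face \emph{high} if fewer than $r$ faces of its die exceed it. A smaller candidate $X^i$ that is not high has $j_i\ge j$ and $r_i\ge r$. It therefore has $b_i\le b$, and contributes nothing to $L_s$. In particular $L_s=0$ if $r=0$, so assume $r\ge1$.

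For $i\ge s+2$, let $\ell_i\le i-s-2$ be the number of high candidates strictly between $X^{s+1}$ and $X^i$. For $0<x<1$, let $J=J(x)$ be the number of indices $m\ge0$ with $c_m\ge x$. Thus $c_m\ge x$ exactly when $m<J$. Define
\[
N(x)=\E\sum_{\substack{i\ge s+2\\X^i\text{ high}}}x^{\ell_i}\,Q_{r_i}(J-j_i),
\qquad\text{where }Q_{r'}(m)=\Pr[H_{r'}<m].
\]
The function $\beta\mapsto\int_y^1x^\ell\one\{x\le\beta\}\,dx$ is convex on $[0,1]$. Applying Jensen's inequality to each deadline $b_i=b(j_i,r_i)$ gives
\begin{equation}\label{eq:LN}
\E L_s\le\int_b^1\frac{y^s}s\int_y^1N(x)\,dx\,dy .
\end{equation}

\begin{claim}
We have $xN(x)\le\lambda\Pr[Z\ge x]$, where $\lambda=1$ if $r<k$ and $\lambda=d/k$ if $r=k$.
\end{claim}

\begin{proof}
Put $T=J-j$. If $T\le0$, both sides vanish. So let $T\ge1$. Then $\Pr[Z\ge x]=1-(r/d)^T$, and Lemma \ref{lem:c} gives
\begin{equation}\label{eq:xJ}
xqJ\le0.81 .
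\end{equation}

Continue the scan. At each moment, let $m$ be $J$ minus the total weight scanned, let $\ell$ be the number of high candidates met after $X^{s+1}$, and let $\Sigma$ be the part of the sum defining $N(x)$ collected so far. Initially $m=T$.

Let $\varphi$ be a nondecreasing function on the integers that vanishes for $m\le0$. The quantity $\Sigma+x^\ell\varphi(m)$ can increase only at a high face of an open die, reached while $m\ge1$. Call such a step \emph{active}. At an active step, suppose that the die has $r'$ scanned faces, and put $\pi=1/(d-r')$ and $Q=Q_{r'}(m)$. If
\begin{equation}\label{eq:super}
\pi Q+\pi x\varphi(m)+(1-\pi)\,\E\varphi(m-1-H_{r'})\le\varphi(m)
\end{equation}
at every active step, then $\Sigma+x^\ell\varphi(m)$ is a supermartingale, and so $N(x)\le\varphi(T)$. We use two choices of $\varphi$.

First take $\varphi(m)=\Pr[G<m]/(1-x)$. By \eqref{eq:block}, the left side of \eqref{eq:super} minus its right side equals $\frac{\pi x}{1-x}(\Pr[G<m]-Q)$, which is at most $0$. Hence
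\begin{equation}\label{eq:N1}
N(x)\le\frac{1-p^T}{1-x}.
\end{equation}

Next suppose that $d-r'\ge v\ge2$ at every active step. Take $\varphi(m)=\kappa q\,m_+$ with $\kappa=1/(1-x/v)$. We have $q\,\E\min(m,1+H_{r'})=\pi Q$, and in particular $qm\ge\pi Q$. The left side of \eqref{eq:super} minus its right side is therefore
\[
\pi\bigl(Q-\kappa(1-x)qm-\kappa(1-\pi)Q\bigr)\le\pi Q\bigl(1-\kappa(1-\pi x)\bigr)\le0 .
\]
Hence $N(x)\le qT/(1-x/v)$. Bernoulli's inequality gives $1-(r/d)^T\ge T/(T+r/u)$. So the claim holds whenever
\begin{equation}\label{eq:goal}
xq\,(T+r/u)\le\lambda\,(1-x/v).
\end{equation}

\emph{Case 1: $r<k$.} Here $u\ge2$. A high face has $r'\le r-1$, so we may take $v=u+1$. We have $T\le J-r$ and $qr=r/(r+u)\ge1/(u+1)$. By \eqref{eq:xJ},
\[
xq\Bigl(T+\frac ru\Bigr)+\frac x{u+1}
\le0.81-\frac x{u+1}\Bigl(1-\frac1u\Bigr)+\frac x{u+1}
\le0.81+\frac16<1 .
\]

\emph{Case 2: $r=k$ and $x\le1/2$.} Here \eqref{eq:N1} gives $xN(x)\le1-p^T=\Pr[Z\ge x]$.

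\emph{Case 3: $r=k$ and $x>1/2$.} The left side of \eqref{eq:goal} is at most $xqJ\le0.81$, so it suffices to show that $x/v\le(1+0.19k)/d$. For $k=1$ this holds with $v=2$.

Let $k\ge2$. At an active step, the scanned samples include the $k$ samples on the die of $X^{s+1}$ and $r'$ samples on a different die. Hence $k+r'\le J-1$, and we may take $v=\max(2,2d-J)$. Also $J\ge j+1\ge d$, while $J<1.62\,d$ by \eqref{eq:xJ}. Thus
\[
\frac xv\le\frac{0.81\,d}{J(2d-J)}\le\frac{0.81}{1.62\cdot0.38\,d}<\frac{1.38}d\le\frac{1+0.19k}d .\qedhere
\]
\end{proof}

Since $y\le x$ in \eqref{eq:LN}, the claim gives
\begin{equation}\label{eq:Lfinal}
\E L_s\le\frac\lambda s\int_b^1y^{s-1}\,\E(Z-y)_+\,dy .
\end{equation}
On the other hand, $-R_s(c)=\int_0^1y^{s-1}(c-y)_+\,dy$, and so
\[
\Gamma_s(j,r)=\int_0^1y^{s-1}\bigl(\E(Z-y)_+-(b-y)_+\bigr)\,dy\ge\int_b^1y^{s-1}\,\E(Z-y)_+\,dy .
\]
This proves the lemma when $\lambda\le s$. As $\lambda\le2$, only the case $s=1$, $r=k$ remains.

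In that case $\Gamma_1(j,k)=\frac12\operatorname{Var}Z$, and the right side of \eqref{eq:Lfinal} is $\frac d{2k}\E(Z-b)_+^2$. Let $\mu=\E(Z-b)_+=\E(b-Z)_+$. We have $Z\le c_j$, with equality with probability at least $q$. Hence $\mu\ge q(c_j-b)$ and $\Pr[Z<b]\le p$. It follows that
\[
\E(Z-b)_+^2\le(c_j-b)\mu\le d\mu^2,
\qquad
\E(b-Z)_+^2\ge\frac{\mu^2}p=\frac{d\mu^2}k,
\]
where the second bound is the Cauchy--Schwarz inequality. Thus $\operatorname{Var}Z\ge(1+\frac1k)\,\E(Z-b)_+^2$, as required.
\end{proof}

By Lemmas \ref{lem:win}, \ref{lem:error} and \ref{lem:main}, the success probability is at least
\[
\E\sum_{s=0}^{n-1}\bigl(\bar R_s+\Gamma_s\bigr)(j_{s+1},r_{s+1})-\E\sum_{s=1}^{n-1}L_s
\ \ge\ \E\sum_{s=0}^{n-1}\bar R_s(j_{s+1},r_{s+1})\ >\ \gamma_k .
\]
This completes the proof of Theorem \ref{thm:RO}.

\section{Many samples}

We now prove Theorem \ref{thm:many}. Let $\Lambda(x)=\int_0^x\frac{e^w-1}w\,dw$, and let $\rho$ be the positive root of $\Lambda(\rho)=1$. For a known continuous distribution, the optimal success probability tends, as $n\to\infty$, to
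\[
\gamma_\infty=e^{-\rho}+(e^\rho-\rho-1)\int_\rho^\infty\frac{e^{-t}}t\,dt ;
\]
see \cite{GM,Samuels}. A player who knows the distribution can generate samples, so Theorem \ref{thm:RO} gives $\gamma_k\le\gamma_\infty$.

For the other inequality, let $g(t)=\int_0^1(1-\Lambda(ty))_+\,dy$. This function is nonincreasing and at most $1$. It equals $\Lambda'(t)-\Lambda(t)$ for $t\le\rho$, and $(e^\rho-\rho-1)/t$ for $t\ge\rho$. Hence $\gamma_\infty=\int_0^\infty e^{-t}g(t)\,dt$.

Put $\theta=-\log p$. For $0\le y\le1$, convexity gives $-\log(1-qy)\le\theta y$. Therefore
\[
F_j(qy)=\int_0^{qy}\frac{(1-x)^{-j-1}-1}x\,dx
=\int_0^{-\log(1-qy)}\frac{e^{(j+1)w}-1}{e^w-1}\,dw
\le\Lambda\bigl((j+1)\theta y\bigr).
\]
If $\xi$ is a standard exponential variable, then $\lfloor\xi/\theta\rfloor$ has the law of $G$. So
\[
\gamma_k=\E\int_0^1\bigl(1-F_G(qy)\bigr)_+\,dy\ge\E g(\xi+\theta)
=\frac1p\int_\theta^\infty e^{-t}g(t)\,dt
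\ge\frac{\gamma_\infty-q}p=\gamma_\infty-\frac{1-\gamma_\infty}k .
\]

\section{The adversarial order variant}

We now prove Theorem \ref{thm:AO}. Its constant is $p^d$.

\paragraph{Positive result.}
Whatever the order, we succeed if exactly one candidate exceeds the $k$th largest sample. Let $S_m$ be the number of candidates among the $m$ largest faces. At least one candidate exceeds the threshold if and only if $S_k\ge1$, and at least two do if and only if $S_d\ge2$. So we succeed with probability at least $\Pr[S_d\le1]-\Pr[S_k=0]$.

A die with $m$ faces among the top $k$ has none of them hidden with probability $1-m/d\le p^m$. Hence $\Pr[S_k=0]\le p^k$.

The variable $S_d$ is a sum of independent Bernoulli variables with means $m_i/d$, where the $m_i$ are positive integers with sum $d$. We claim that $\Pr[S_d\le1]$ is smallest when all $m_i=1$. This is a special case of a theorem of Hoeffding \cite{Hoeffding}, and here is a direct proof. Suppose that the largest $m_i$ is $m\ge2$. Replace its variable by two independent ones with means $(m-1)/d$ and $1/d$. If $W$ is the sum of the other variables, then $\Pr[S_d\le1]$ changes by
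\[
\frac{m-1}{d^2}\bigl(\Pr[W=1]-\Pr[W=0]\bigr).
\]
This is at most $0$, because the odds $m_i/(d-m_i)$ of the other variables sum to at most $1$. Repeating the operation proves the claim. So $\Pr[S_d\le1]\ge p^d+p^k$, and we succeed with probability at least $p^d$.

\paragraph{Negative result.}
Fix $\epsilon>0$ and a large $n$. We use $N\gg n$ distributions, arriving in the order $1,\dots,N$. We will choose a set $U\subseteq[N]$ of size $n$. For $i\in U$, a draw from $\cD_i$ equals $i$ with probability $\eta=n^{-2/3}$, and is $0$ otherwise. For $i\notin U$ it is always $0$. With probability $1-o(1)$, some candidate is nonzero and no distribution has two nonzero draws. Up to this error, we may assume that the algorithm stops only at nonzero candidates, and that its task is to stop at the last one.

Suppose that a nonzero candidate arrives and no distribution has shown two nonzero draws. The algorithm's information consists of the set of indices where it has seen a nonzero draw, together with a \emph{pattern}. The pattern is the word that lists, for these indices in increasing order, which draw was nonzero. We use the letter $0$ for the candidate and the letters $1,\dots,k$ for the samples. The current candidate is the last $0$ of the pattern.

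For each $m\le n$, color the $m$-subsets of $[N]$ by the conditional stopping probabilities on all patterns of length $m$, rounded down to multiples of $\epsilon/n$. If $N$ is large enough in terms of $n$, $k$ and $\epsilon$, the finite Ramsey theorem gives a set $U$ of size $n$ on which all these colorings are constant. With this choice of $U$, and at a further cost of $\epsilon$, the algorithm's decisions depend only on patterns.

Condition on no distribution having two nonzero draws. The nonzero draws then spell a word of independent uniform letters from $\{0,\dots,k\}$. Its length $K$ is binomial with parameters $n$ and $d\eta/(1+k\eta)$. Write $w_m=\Pr[K=m]$. This sequence is unimodal, and $\max_mw_m\to0$ as $n\to\infty$.

Consider a pattern whose last $0$ is in position $a$ and is followed by $m$ letters. There are $d^{a-1}k^m$ such patterns. A given one is observed at the last nonzero candidate with probability $w_{a+m}d^{-a-m}$. It is observed at the second last with probability $(m+1)w_{a+m+1}d^{-a-m-1}$. Every nonzero candidate is a record, and the current pattern determines all earlier ones. So \eqref{eq:look}, with $t$ counting nonzero candidates, bounds the success probability by
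\begin{align*}
\sum_{m\ge0}\sum_{a\ge1}qp^m\bigl(w_{a+m}-(m+1)q\,w_{a+m+1}\bigr)_+
&\le\sum_{m\ge0}qp^m\Bigl(\bigl(1-(m+1)q\bigr)_++(m+1)q\sum_i|w_i-w_{i+1}|\Bigr)\\
&\le\sum_{m=0}^{k}qp^m\bigl(1-(m+1)q\bigr)+2\max_iw_i .
\end{align*}
The $m$th term of the last sum equals $(m+1)qp^{m+1}-mqp^m$, so the sum telescopes to $p^d$. The algorithm therefore succeeds with probability at most $p^d+\epsilon+o(1)$, which proves Theorem \ref{thm:AO}.

\end{document}
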